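\documentclass[aps,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PT}{\ensuremath{\mathcal{PT}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Stability of strongly nonlinear scattering states of lattices with embedded defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stability of large-amplitude waves scattered by a Kerr defect of $N$ sites in an infinite linear Schr\"odinger lattice, for any $N$. The results hold for all chains and, for generic parameters, for box-shaped defects in every dimension. Hamiltonian defects turn out to be linearly stable, so the oscillatory instabilities known from numerical work end at a finite amplitude. For a uniform Kerr segment we give the exact criterion for this final transition. All states with $|\alpha||T|^2\ge 8\sqrt2/3\approx3.771$ are spectrally stable, where $\alpha$ is the Kerr coefficient and $T$ the transmitted amplitude, and for no $N$ can this constant be lowered to $3.7$. With gain and loss, exactly $2N$ eigenvalues lie off the continuous spectrum, and we find their frequencies and growth rates. The \PT-symmetric trimer has two or four unstable eigenvalues, depending on the side of incidence. We also bound the spurious growth rates caused by truncating the chain.
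\end{abstract}

\maketitle

\begin{quotation}
{\bf A wave that meets a few nonlinear sites in a linear lattice can be transmitted steadily, but this regime is observable only if small disturbances do not grow. Computations for two or three sites have suggested that intense waves are typically unstable. Here the high-intensity regime is solved for any number of sites. Each nonlinear site then carries its own mode of oscillation, too fast to resonate with the surrounding lattice. Without gain or loss these modes are harmless and the wave is linearly stable. With gain and loss each mode grows or decays at the rate of its own site, and a site with neither inherits a small rate from the others.}
\end{quotation}

\section{Introduction}

A linear lattice containing a few nonlinear sites is a standard model for electrons coupled to local vibrations and for light in waveguide arrays \cite{HT}. It is also a minimal model of a wave diode \cite{LC}, and of scattering by parity-time (\PT) symmetric structures with balanced gain and loss \cite{DKL1}. In a chain, the stationary scattering states follow from a simple recursion. Their stability is harder to decide, because they carry a current, do not decay, and have a frequency inside the linear band.

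D'Ambroise, Kevrekidis and Lepri \cite{DKL} reduced this stability problem on a finite chain to polynomial equations, which they solved numerically for dimers and trimers. They concluded that oscillatory instability is typical of strongly nonlinear states. They left open the extension to higher dimensions and the scaling with the lattice size. Lepri and Casati \cite{LC2} found numerically an unstable and a stable state of a Hamiltonian dimer, and noticed spurious growth rates inversely proportional to the length of the chain. Related studies concern single nonlinear centers \cite{MA,Mir}, dimers with saturable coupling \cite{WJ}, and small clusters attached to waveguides \cite{MS}. On the rigorous side, Pelinovsky and Scheel \cite{PSch} proved that negative-slope transmission branches of Bragg gratings are unstable. We know of no earlier theorem that decides the stability of large-amplitude lattice scattering states for a general defect.

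The purpose of this paper is to prove such a theorem. Let every site of the defect be nonlinear, and let the incident amplitude be large. In a chain, and for generic parameters in higher dimensions, we show the following for every scattering state.
\begin{itemize}
\item If the potential is real, the linearization has real spectrum and its flow is bounded for all time.
\item If the potential is complex, each site contributes one pair of eigenvalues, whose growth rate tends to the gain of that site. One gain site makes the state nonlinearly unstable. Loss on all sites makes it nonlinearly stable.
\end{itemize}
In a chain, the transmitted amplitude that is needed does not depend on the length of the defect. For a uniform Kerr segment we characterize the last stability threshold exactly, and locate its supremum over wavenumbers to within $2\%$ for every length.

Two ingredients have close precedents. Pelinovsky and Sakovich \cite{PSak} controlled the resolvent near the continuous spectrum for discrete solitons in the anti-continuum limit, a regime analogous to ours. Our matching in higher dimensions uses the division argument behind discrete Rellich theorems \cite{SV,IM}. Exterior problems for boxes are treated in \cite{IM} away from threshold energies, whereas we need a bound at all energies.

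Section \ref{sec:L} eliminates the linear part of the lattice. Section \ref{sec:N} proves the stability theorems and then applies them to scattering states. Section \ref{sec:C} summarizes the results and lists what remains open.

\section{Linear Case}
\label{sec:L}

On $\mathbb Z^d$ let $(H_0u)_n=-\sum_{|m-n|=1}u_m$, with dispersion relation $\varepsilon(\theta)=-2\sum_j\cos\theta_j$. The defect occupies a box $S$, that is, a product of integer intervals, with $N$ sites. Its \emph{faces} consist of the sites that have a neighbor outside $S$, and the other sites form its \emph{interior}. For a matrix $M$ we write $\re M=(M+M^*)/2$.

\subsection{Theoretical Analysis}

Split $H_0$ into its restrictions $H_S$ and $H_e$ to $S$ and to the exterior, and the coupling $B$ from the exterior to $S$. For $E\notin[-2d,2d]$, let $\Gamma(E)$ be the $S\times S$ block of $(H_0-E)^{-1}$. Eliminating the exterior gives
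\begin{equation}
\Gamma(E)^{-1}=H_S-E-\Sigma(E),\qquad \Sigma(E)=B(H_e-E)^{-1}B^* .
\label{Sigma}
\end{equation}
The matrix $\Sigma$ is supported on the faces and contains all the matching conditions.

\begin{lemma}\label{lem:K}
For every box, $K:=\sup_{E\notin[-2d,2d]}\|H_S-\Sigma(E)\|$ is finite. If $d=1$, then $K\le2$.
\end{lemma}

\subsubsection{\bf\emph{Chains}}

Let $S=\{1,\dots,N\}$, and let $z(E)$ be the root of $z+1/z=-E$ with $|z|<1$. Decaying solutions in the leads are geometric with ratio $z$. Hence $\Sigma=z(E)\diag(\kappa_n)$, where $\kappa_n\in\{0,1,2\}$ is the number of leads attached to site $n$. The absolute row and column sums of $H_S-\Sigma$ are at most $2$, which proves Lemma \ref{lem:K} for $d=1$. We will also use
\begin{equation}
\re E=-(1+|z|^{-2})\re z,\qquad \im E=(|z|^{-2}-1)\im z .
\label{z}
\end{equation}

For a lead of $\ell$ sites with a Dirichlet end, $z$ is replaced by $z_\ell=z+(z-1/z)z^{2\ell+2}/(1-z^{2\ell+2})$. With $|z|=e^{-y}$ we have $|\im E|\le2\sinh y$, and so
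\begin{equation}
|z_\ell-z|\le\frac{2\cosh y}{(\ell+1)(e^{2y}-1)}\le\frac1{(\ell+1)\sinh y}\le\frac{2}{(\ell+1)|\im E|}.
\label{zl}
\end{equation}

\subsubsection{\bf\emph{Lattices of dimension two or greater}}

We begin with a division property.

\smallskip
(D) \emph{Let $|E_0|<2d$ and let $f$ be supported in $S$. Suppose that $\hat f(\theta)=\sum f_ne^{in\cdot\theta}$ vanishes at the regular points of $\{\varepsilon=E_0\}$. Then $f=(H_0-E_0)u$ with $u$ supported in the interior of $S$, and $\Gamma(E_0+i\eta)f\to u$ as $\eta\downarrow0$.}
\smallskip

To prove this, divide $\hat f$ by $\varepsilon-E_0$ as a Laurent polynomial in $e^{i\theta_1}$:
\[
\hat f=(\varepsilon-E_0)\hat u+\rho_0(\theta')+\rho_1(\theta')e^{i\theta_1},\qquad\theta'=(\theta_2,\dots,\theta_d).
\]
For $\theta'$ in a nonempty open set, the equation $\varepsilon=E_0$ has two roots $\pm\theta_1$ with $\sin\theta_1\ne0$. The trigonometric polynomials $\rho_0,\rho_1$ vanish on that set, hence identically. Highest and lowest degrees in each variable add under multiplication, so $u$ is supported in the interior. Finally, $(H_0-E_0-i\eta)^{-1}f=u+i\eta(H_0-E_0-i\eta)^{-1}u\to u$, because $H_0$ has no eigenvalues.

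Next, for $\im E>0$,
\[
\Gamma_{nm}(E)=i\int_0^\infty e^{iEt}\prod_{j=1}^d i^{n_j-m_j}J_{n_j-m_j}(2t)\,dt,
\]
and $i^pJ_p(2t)=(4\pi t)^{-1/2}[e^{i(2t-\pi/4)}+(-1)^pe^{-i(2t-\pi/4)}]+O(t^{-3/2})$. For $d\ge3$ the product is integrable in $t$. For $d=2$ its nonintegrable part produces multiples of $\int_1^\infty e^{i(E-E_0)t}dt/t$ with $E_0=-4,0,4$. Therefore, near any real $E_0$ and for $\im E\ge0$,
\begin{equation}
\Gamma(E)=\Gamma_c(E)+\lambda(E)\Pi
\label{split}
\end{equation}
with $\Gamma_c$ continuous and $\Pi$ real symmetric. Here $\Pi=0$ unless $d=2$ and $E_0=-4,0,4$. In those cases $|\lambda(E)|\to\infty$ as $E\to E_0$, and the range of $\Pi$ is spanned, respectively, by $1$, by $(-1)^{n_1}$ and $(-1)^{n_2}$, and by $(-1)^{n_1+n_2}$. No nontrivial combination from one of these three lists vanishes at two neighboring sites.

Suppose now that Lemma \ref{lem:K} fails. By (\ref{Sigma}) and complex conjugation, there are $E_j\to E_0\in[-2d,2d]$ with $\im E_j\ge0$, and unit vectors $f_j\to f$, such that $\Gamma(E_j)f_j\to0$. By (\ref{split}), $\Pi f=0$ and $\Gamma_c(E_0)f\in\operatorname{Ran}\Pi$. Hence, as $E\to E_0$,
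\begin{equation}
\Gamma(E)f\to\Gamma_c(E_0)f\in\operatorname{Ran}\Pi,\qquad
\langle f,\Gamma(E)f\rangle=\int\frac{|\hat f|^2}{\varepsilon-E}\frac{d\theta}{(2\pi)^d}\to0 .
\label{lim}
\end{equation}
If $E_0=\pm2d$, take $E$ real and outside the band. The integral then has modulus at least $1/(|E|+2d)$, a contradiction. If $|E_0|<2d$, take $E=E_0+i\eta$. The imaginary part of the integral can tend to zero only if $\hat f$ vanishes at every regular point of $\{\varepsilon=E_0\}$. By (D) and (\ref{lim}), $f=(H_0-E_0)u$, where $u\in\operatorname{Ran}\Pi$ vanishes on the faces. Thus $u=0$ and $f=0$, again a contradiction. This proves Lemma \ref{lem:K}.

\subsection{Consequences}

Kato's smoothing theorem \cite{Kato} states that boundedness of $\Sigma-\Sigma^*$ off the real axis is equivalent to
\begin{equation}
\int_{\mathbb R}\|B(H_e-x-i\eta)^{-1}h\|^2dx\le C\|h\|^2\qquad\text{for all }\eta\ne0,\ h\in\ell^2 .
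\label{Kato}
\end{equation}
Thus (\ref{Kato}) holds for every box.

Now let $d\ge2$, and let $\omega\in(-2d,2d)$ be a regular value of $\varepsilon$. Then $\Gamma_\omega=\Gamma(\omega+i0)$ exists and is invertible. A plane wave with $\varepsilon(k)=\omega$ drives the defect through the vector
\[
F_n(k)=\sum_{m\in S}(\Gamma_\omega^{-1})_{nm}e^{ik\cdot m}.
\]
By (\ref{Sigma}), $F$ vanishes in the interior. \emph{For almost every $k$ on the surface $\{\varepsilon=\omega\}$, $F$ vanishes nowhere on the faces.}

Indeed, the surface consists of $2^d$ mirror copies of a set that is convex in the variables $\cos\theta_j$. The copies are joined where $\cos\theta_j=\pm1$, so the surface is a connected analytic manifold. If $F_n$ vanished on a set of positive measure, it would vanish on the whole surface. Since $\Gamma_\omega$ is symmetric, (D) would apply to $f=\Gamma_\omega^{-1}\delta_n$ and show that $n$ is interior.

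\section{Nonlinear Case}
\label{sec:N}

We turn to the equation
\begin{equation}
i\dot\Phi_n=(H_0\Phi)_n+V_n\Phi_n+\alpha_n|\Phi_n|^2\Phi_n,\qquad V_n=U_n+i\gamma_n .
\label{DNLS}
\end{equation}
The real coefficients $U_n,\gamma_n,\alpha_n$ vanish outside $S$, and $\alpha_n\neq0$ on $S$. Gain corresponds to $\gamma_n>0$. For a stationary state $\psi_ne^{-i\omega t}$ with $|\omega|<2d$, put
\[
g_n=\alpha_n|\psi_n|^2,\qquad g_{\min}=\min_{n\in S}|g_n|,\qquad\mu=2d+|\omega| .
\]
Write $\Phi=(\psi+u)e^{-i\omega t}$ and linearize with $u_n=a_ne^{-i\nu t}+\bar b_ne^{i\bar\nu t}$. Growth corresponds to $\im\nu>0$, which is opposite to the convention of \cite{DKL}. For $X_n=(a_n,b_n)$ we obtain $LX=\nu X$, where
\[
L=\sigma(H_0-\omega+W),\qquad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
W_n=\begin{pmatrix}V_n+2g_n&\alpha_n\psi_n^2\\ \alpha_n\bar\psi_n^2&\bar V_n+2g_n\end{pmatrix}.
\]
The operator $L$ is bounded on $\ell^2$, with essential spectrum $[-\mu,\mu]$. The state is \emph{spectrally stable} if $L$ has no spectrum in $\im\nu>0$, and \emph{linearly stable} if $\sup_{t\ge0}\|e^{-itL}\|<\infty$.

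\subsection{Theoretical Analysis}

For $\nu\notin[-\mu,\mu]$ put $E_\pm=\omega\pm\nu$ and $R_e=\diag((H_e-E_+)^{-1},(H_e-E_-)^{-1})$. The equation $(L-\nu)X=\sigma h$ is equivalent to
\begin{equation}
M(\nu)X_S=h_S-BR_eh_e,\qquad X_e=R_e(h_e-B^*X_S),
\label{res}
\end{equation}
with the $2N\times2N$ matching matrix
\begin{equation}
M(\nu)=W-\omega-\nu\sigma+\diag\big(H_S-\Sigma(E_+),\,H_S-\Sigma(E_-)\big).
\label{M}
\end{equation}
The spectrum off $[-\mu,\mu]$ is therefore the zero set of $\det M$. Exchanging $a$ and $b$ and conjugating shows that it is symmetric under $\nu\mapsto-\bar\nu$. If $V$ is real, we also have $M(\bar\nu)=M(\nu)^*$.

\subsubsection{\bf\emph{Hamiltonian defects}}

The first lemma compares a count of complex zeros with a count of real ones, in the spirit of Krein signature arguments \cite{KM}.

\begin{lemma}\label{lem:count}
Let $V$ be real and $x_0>\mu$. Let $J$ be a diagonal matrix of signs, equal either to $-1$ everywhere or to $+1$ on all $b$-components. Suppose that $\re(JM(\nu))>0$ on the line $\re\nu=x_0$. Then all zeros of $\det M$ with $\re\nu\ge x_0$ are real, and they are simple poles of $M^{-1}$.
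\end{lemma}

\begin{proof}
Join $M$ linearly to $M_0=J-(\nu-x_0)\sigma$. All matrices of this homotopy are invertible on the line, and also for large $|\nu|$, where they equal $-\nu\sigma+O(1)$. So $\det M$ has as many zeros in the half-plane as $\det M_0$. This is the number $p$ of positive entries of $J\sigma$.

The same homotopy shows that the Hermitian matrix $M(x_0)$ has as many negative eigenvalues as $J$, say $n_-$. For large real $\nu$, $M(\nu)$ has $N$ negative eigenvalues. Hence
\[
\sum_{\nu>x_0}\dim\ker M(\nu)\ge|N-n_-|=p .
\]
The order of a zero of $\det M$ is at least $\dim\ker M$, with equality exactly when the pole of $M^{-1}$ is simple. The real zeros therefore exhaust the count, and the poles are simple.
\end{proof}

\begin{lemma}\label{lem:bdd}
Let $V$ and the spectrum of $L$ be real. Suppose that $M^{-1}$ is bounded near $[-\mu,\mu]$ and has only simple poles elsewhere. Then $\sup_{t\in\mathbb R}\|e^{-itL}\|<\infty$.
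\end{lemma}

\begin{proof}
We verify the resolvent criterion of \cite{NvC}. Let $\nu=x+i\eta$ with $0<|\eta|\le1$, and fix $x_0$ slightly larger than $\mu$. By (\ref{Kato}) and (\ref{res}), $\int_{|x|\le x_0}\|X_S\|^2dx\le C\|h\|^2$. The resolvent identity and Lemma \ref{lem:K} give $|\eta|\,\|R_eB^*\|^2\le C$. The spectral theorem gives $|\eta|\int\|R_eh_e\|^2dx=\pi\|h_e\|^2$. For $|x|\ge x_0$, the resolvent of $L$ has finitely many simple real poles and decays like $1/|\nu|$. Together these facts yield
\[
|\eta|\int_{\mathbb R}\|(L-x-i\eta)^{-1}h\|^2dx\le C\|h\|^2 .
\]
Plancherel's theorem with $|\eta|=1/t$ gives $\int_{-t}^t\|e^{-isL}h\|^2ds\le Ct\|h\|^2$ for $t\ge1$. The same holds for $L^*=\sigma L\sigma$. Now apply the Cauchy--Schwarz inequality to
\[
t\langle h',e^{-itL}h\rangle=\int_0^t\langle e^{i(t-s)L^*}h',e^{-isL}h\rangle\,ds .
\]
Negative times are treated in the same way.
\end{proof}

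\begin{theorem}\label{th:H}
Let $V$ be real, and let all $\alpha_n$, $n\in S$, have the same sign $s$. A stationary state is linearly stable if
\begin{equation}
2|g_n|+s(V_n-\omega)-\sqrt{g_n^2+\mu^2}>K\qquad\text{for all }n\in S .
\label{cond}
\end{equation}
This holds if $|g_n|\ge K+6d+|V_n|$ on $S$. In a chain it holds if $|g_n|\ge16/3+|V_n|$ on $S$.
\end{theorem}

\begin{proof}
Diagonalizing the $2\times2$ blocks in (\ref{M}) gives
\begin{equation}
s\re M(\nu)\ge\min_{n\in S}\Big[2|g_n|+s(V_n-\omega)-\sqrt{g_n^2+(\re\nu)^2}\Big]-K .
\label{low}
\end{equation}
By (\ref{cond}), $M^{-1}$ is bounded on a strip $|\re\nu|\le x_0$ with $x_0>\mu$. Apply Lemma \ref{lem:count} with $J=s$, the symmetry $\nu\mapsto-\bar\nu$, and Lemma \ref{lem:bdd}. The first sufficient condition follows from $\mu+|\omega|<6d$. For the second, note that $2g-\sqrt{g^2+16}$ equals $4$ at $g=16/3$ and has slope greater than $1$.
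\end{proof}

\subsubsection{\bf\emph{Defects with gain and loss}}

We now allow complex $V$ and arbitrary signs of $\alpha_n$. Call a state \emph{$\delta$-separated} if
\[
\big||g_n|-|g_m|\big|\ge\delta\max(|g_n|,|g_m|)\qquad\text{for all }n\ne m\text{ in }S .
\]

\begin{theorem}\label{th:G}
Given $d,K,v$ and $\delta>0$, there are constants $g_*$ and $C$ with the following property. If $|V_n|\le v$, the state is $\delta$-separated, and $g_{\min}\ge g_*$, then the spectrum of $L$ off $[-\mu,\mu]$ consists of exactly $2N$ simple eigenvalues $\nu_n,-\bar\nu_n$, $n\in S$. They satisfy
\begin{equation}
|\nu_n-\Omega_n-i\gamma_n|\le\frac C{|g_n|},\qquad\Omega_n=\sqrt{(U_n-\omega+g_n)(U_n-\omega+3g_n)} .
\label{eig}
\end{equation}
Moreover:

(a) If $V$ is real, the state is linearly stable.

(b) If some $\im\nu_n>0$, the state is nonlinearly unstable under $\ell^2$ perturbations.

(c) If all $\im\nu_n<0$, small $\ell^2$ perturbations of the state satisfy $\sup_{t\ge0}\|u(t)\|\le C'\|u(0)\|$ under the full equation (\ref{DNLS}), and $u_n(t)\to0$ for $n\in S$. Here $C'$ may depend on the state.
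\end{theorem}

\begin{proof}
Write $L=\Lambda+Q$, where $\Lambda_n=\sigma(W_n-\omega)$ on $S$ and $\Lambda_n=0$ outside. Then $\|Q\|<4d$, and $Q$ has no on-site blocks in $S$. We have $\Lambda_n=i\gamma_n+Z_n$, where $Z_n$ is traceless, $Z_n^2=\Omega_n^2$ and $\Omega_n=\sqrt3|g_n|+O(1)$. Also $\|Z_n\|=3|g_n|+O(1)\le2\Omega_n$. The spectral projections $(1\pm Z_n/\Omega_n)/2$ thus have norm at most $3/2$, and
\[
\|(\Lambda-\nu)^{-1}\|\le3/\operatorname{dist}(\nu,\operatorname{spec}\Lambda).
\]
For $0\le t\le1$, the spectrum of $\Lambda+tQ$ therefore lies in the open discs of radius $12d$ around $0$ and around the points $\pm\Omega_n+i\gamma_n$. For large $g_*$ these discs are disjoint. By continuity of the Riesz projections, each noncentral disc contains exactly one simple eigenvalue of $L$.

In the central disc, Lemma \ref{lem:K} gives $M=W+O(1)$, while $\|W^{-1}\|\le(g_{\min}-v)^{-1}$ on $S$. So $M^{-1}$ is bounded there, and that disc contains no spectrum off $[-\mu,\mu]$.

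Let $P$ be the spectral projection of $\Lambda$ for $\Omega_n+i\gamma_n$, let $P'=1-P$, and let $LX=\nu_nX$. By separation, $P'(L-\nu_n)P'$ has an inverse of norm $O(1/|g_n|)$ on the range of $P'$. Hence $\|P'X\|\le C\|PX\|/|g_n|$. Since $PQP=0$, we have $(\nu_n-\Omega_n-i\gamma_n)PX=PQP'X$. This proves (\ref{eig}).

(a) Each disc is now symmetric under conjugation, so its single eigenvalue is real. Lemma \ref{lem:bdd} applies.

(b) The equation for $u$ is a differential equation in $\ell^2$ with a bounded linear part and a smooth remainder of size $O(\|u\|^2)$. For such equations, spectrum in the open half-plane of growth implies Lyapunov instability \cite[Theorem 5.1.3]{Henry}.

(c) The vector $X=(u,\bar u)$ obeys $i\dot X=LX+\mathcal N$. Here $\mathcal N$ is supported in $S$, and $\|\mathcal N\|\le C'\|u\|\,\|u_S\|$ as long as $\|u\|\le1$. In the upper half-plane, $\|M^{-1}\|\le C'/(1+|\nu|)$. Cut $\mathcal N$ off after time $t$ and take Laplace transforms. Then (\ref{Kato}), (\ref{res}) and Plancherel's theorem give
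\[
\|u_S\|_{L^2(0,t)}\le C'\|u(0)\|+C'\sup_{[0,t]}\|u\|\;\|u_S\|_{L^2(0,t)} .
\]
Since $H_0$ is self-adjoint, we also have $\frac d{dt}\|u\|^2\le C'\|u_S\|^2$. For small data, a continuity argument bounds both $\sup\|u\|$ and $\|u_S\|_{L^2(0,\infty)}$ by a multiple of $\|u(0)\|$. As $\dot u_S$ is bounded, $u_S\to0$.
\end{proof}

\subsection{Results for scattering states}

In a chain, the scattering states are
\[
\psi_n=Ae^{ikn}+Re^{-ikn}\ \ (n\le1),\qquad\psi_n=Te^{ikn}\ \ (n\ge N),\qquad\omega=-2\cos k,\quad0<k<\pi .
\]
The ratios $r_n=\psi_{n-1}/\psi_n$ obey the backward recursion \cite{HT}
\begin{equation}
r_n=V_n-\omega+g_n-1/r_{n+1},\qquad r_{N+1}=e^{-ik}.
\label{rec}
\end{equation}
The incident amplitude $A$ is a polynomial in $T$ and $\bar T$, so $|A|\to\infty$ forces $|T|\to\infty$.

For $d\ge2$ and a regular value $\omega=\varepsilon(k)$, scattering states are the solutions of $\psi=Ae^{ik\cdot n}-(H_0-\omega-i0)^{-1}(V+g)\psi$, with $A>0$. On $S$ this reads
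\begin{equation}
\alpha_n|\psi_n|^2\psi_n+\big((\Gamma_\omega^{-1}+V)\psi\big)_n=AF_n(k).
\label{LS}
\end{equation}
Solutions exist for every $A$, because the leading cubic map is proper and has nonzero degree.

\subsubsection{\bf\emph{Large incident amplitude}}

\begin{theorem}\label{th:S}
The conclusions of Theorem \ref{th:G} hold in the following cases.

(i) In a chain with $|V_n|\le v$ and $\beta^{-1}\le|\alpha_n|\le\beta$, they hold whenever $|T|\ge T_0(v,\beta)$. The threshold $T_0$ is independent of $N$ and $k$.

(ii) Let $d\ge2$, and let $\omega$ be a regular value. For almost every $k$ with $\varepsilon(k)=\omega$, almost every $(\alpha_n)\in\mathbb R^N$, and every $V$, they hold for all scattering states with sufficiently large $A$.
\end{theorem}

\begin{proof}
(i) Start from $|g_N|\ge|T|^2/\beta$. For large $|T|$, induction in (\ref{rec}) gives $|r_n|\ge|g_n|-v-3\ge|g_n|/2\ge1$ and $|g_{n-1}|\ge|g_n|^3/(4\beta^2)\ge2|g_n|$. The state is thus $\frac12$-separated, with $g_{\min}=|g_N|$ and $K\le2$.

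(ii) Choose $k$ so that $F_n\ne0$ on the faces. Let $S_j$ be the layer of sites at lattice distance $j$ from the exterior, and let $\xi_j$ be the maximum of $|\psi_n|$ over $S_j\cup S_{j+1}\cup\cdots$. At interior sites, $\Gamma_\omega^{-1}$ acts as $H_0-\omega$. So (\ref{LS}) gives $\xi_1^3\le C(\xi_1+A)$ and $\xi_j^3\le C\xi_{j-1}$ for $j\ge2$. Hence $\xi_j=O(A^{1/3^j})$.

Dividing (\ref{LS}) on $S_j$ by $A^{1/3^{j-1}}$, we find inductively, and uniformly over all solutions, that
\[
A^{-1/3^j}\psi_n\to c_n\quad(n\in S_j),\qquad\alpha_n|c_n|^2c_n=G_n .
\]
Here $G_n=F_n$ on $S_1$. For $j\ge2$, $G_n$ is the sum of $c_m$ over the neighbors of $n$ in $S_{j-1}$, of which there is at least one.

The number $G_m$ depends only on the coefficients $\alpha$ of earlier layers. If it is nonzero, then $c_m=\alpha_m^{-1/3}G_m|G_m|^{-2/3}$. By induction and Fubini's theorem, for almost every $\alpha$ all $G_n$ are nonzero and the numbers $|\alpha_n|^{1/3}|G_n|^{2/3}$ are distinct within each layer. Since $|g_n|\sim|\alpha_n|^{1/3}|G_n|^{2/3}A^{2/3^j}$, we have $g_{\min}\to\infty$, and the states are eventually $\delta$-separated with a fixed $\delta>0$.
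\end{proof}

For a box without interior, such as a plaquette, this proof gives $g_{\min}\to\infty$ for every choice of nonzero $\alpha_n$. Theorem \ref{th:H} then covers Hamiltonian defects with equal coefficients as well.

\subsubsection{\bf\emph{Uniform Kerr oligomer of any length}}

Take a chain with $V=0$ and $\alpha_n=\alpha$ on $S$. The map $\Phi_n\mapsto(-1)^n\bar\Phi_n$ reverses the signs of $\alpha$ and $\omega$, so we assume $\alpha>0$. Put $g=g_N=\alpha|T|^2$.

\begin{theorem}\label{th:K}
Let $N\ge1$ and $g\ge3$. If $\omega\le0$, the state is linearly stable. If $\omega>0$, the following hold.

(a) The state is spectrally stable if and only if $M(\nu)$ is positive semidefinite for some real $\nu\ge2+\omega$. Otherwise there is exactly one quartet of nonreal eigenvalues, and their real parts are nonzero.

(b) There is a threshold $g_c(N,\omega)\ge3$ such that the state is spectrally unstable for $3\le g<g_c$ and spectrally stable for $g\ge g_c$.

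(c) For every $N$,
\[
3.7<\sup_{0<\omega<2}g_c(N,\omega)\le\frac{8\sqrt2}3 .
\]
\end{theorem}

\begin{proof}
By (\ref{rec}), $r_N=g+e^{-ik}$ and $g_{n-1}=g_n|r_n|^2$. Induction gives $|r_n|\ge g-1\ge2$ for $n\le N$, and $g_n\ge\tilde g:=g(g-1)^2\ge4g$ for $n<N$. If $\omega\le0$, the left side of (\ref{cond}) is at least $6-\sqrt{13}>2$, and Theorem \ref{th:H} applies. From now on $\omega>0$.

A diagonal unitary change of variables removes the phases of $\psi_n$ from $W_n$. The diagonal blocks of $M$ become
\begin{equation}
M_n=\begin{pmatrix}2g_n-E_+-\kappa_nz(E_+)&g_n\\ g_n&2g_n-E_--\kappa_nz(E_-)\end{pmatrix}.
\label{block}
\end{equation}
Sites $n-1$ and $n$ are joined by the unitary block $-\diag(e^{i\arg r_n},e^{-i\arg r_n})$ and its adjoint. Let $M'$ be $M$ without the row and column of $a_N$, and let $M''$ be $M$ without site $N$. For $N=1$, statements about $M''$ are omitted.

Put $x_1=2g+2$, so that $\mu<x_1\le2\tilde g/3$. As in (\ref{low}), for $|\re\nu|\le x_1$,
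\begin{equation}
\re M''\ge2\tilde g-4-\sqrt{\tilde g^2+(\re\nu)^2}\ge\tfrac34\tilde g-4\ge5 .
\label{rest}
\end{equation}

\emph{Proof of (a).} By (\ref{z}), $\re(E+\kappa_Nz(E))\le\max(\re E,0)$. In the strip $|\re\nu|\le2-\omega$ we have $\re E_\pm\le2$, so $\re M_N\ge g-2\ge1$. The coupling to $M''$ has norm $1$, so (\ref{rest}) gives $\re M>0$ in this strip.

For $0\le\re\nu\le x_1$, the $b_N$ entry has real part at least $2g-2\ge4$, so $\re M'\ge3$. On the line $\re\nu=x_1$, the $a_N$ entry has real part at most $2g-\omega-x_1+2<0$. Take $J=-1$ on $a_N$ and $J=+1$ elsewhere. Then $\re(JM)$ is block diagonal and positive on this line, and Lemma \ref{lem:count} excludes nonreal zeros with $\re\nu\ge x_1$.

It remains to count the zeros of the Schur complement $D=\det M/\det M'$ in the rectangle $2-\omega<\re\nu<x_1$, $|\im\nu|<Y$, slit along $(2-\omega,\mu]$, for large $Y$. Let $X$ have $a_N=1$ and satisfy all rows of $MX=0$ except that of $a_N$. Then $D=\langle X,MX\rangle$. This function is continuous up to each side of the slit, and has the following signs.
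\begin{itemize}
\item On the right side $\re D<0$, because the $a_N$ entry has negative real part and $\re(M')^{-1}>0$.
\item On the top $\im D<0$, because $D=-\nu+O(1)$.
\item On the left side $\re D>0$, because $\re M>0$.
\item On the upper side of the open slit $\im D>0$. There $z(E_+)$ is real and $\im z(E_-)<0$, so $\im D\ge|\im z(E_-)|\,|b_N|^2$. If $b_N$ were zero, its row and (\ref{rest}) would give $g\le1/5$.
\end{itemize}
Follow the boundary counterclockwise from $x_1$, where $\arg D=\pi$, to the tip $\mu$ of the slit. The argument ends at $2\pi$ if $D(\mu)>0$, and at $3\pi$ if $D(\mu)<0$. The lower half of the boundary contributes the same increment. So $D$ has one zero in the first case and two in the second.

Nonreal zeros come in conjugate pairs. For $D(\mu)\ne0$, they therefore occur exactly when $D<0$ on all of $[\mu,x_1]$. If $D(\mu)=0$, the count applies to $D+\epsilon$ for small $\epsilon>0$, and Hurwitz's theorem excludes nonreal zeros of $D$. Finally, $D\ge0$ is equivalent to $M\ge0$ on $[\mu,x_1]$, and $M\ge0$ is impossible beyond $x_1$. This proves (a).

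\emph{Proof of (b).} The set of stable $g$ is closed by (a), and nonempty by the upper bound below. So it suffices to show that $\partial_gM>0$. Let dots denote derivatives in $g$. We claim that
\[
\dot g_n>0,\qquad|\arg r_n|\le\pi/6,\qquad|\dot r_n-\dot g_n|\le\dot g_n/8 .
\]
This is clear for $n=N$. If it holds for $n$, then $\re(\bar r_n\dot r_n)>0$, so $\dot g_{n-1}\ge4\dot g_n$. It follows that $|\dot r_{n-1}-\dot g_{n-1}|=|\dot r_n/r_n^2|\le9\dot g_{n-1}/128$. Also $r_{n-1}$ lies within $1/2$ of $g_{n-1}-\omega\ge10$. This proves the claim.

The derivative of the block joining $n-1$ and $n$ has norm at most $|\dot r_n/r_n|\le9\dot g_n/16$. The two bonds at site $n$ thus contribute at most $45\dot g_n/64$, while $\dot M_n\ge\dot g_n$. Block diagonal dominance gives $\dot M>0$.

\emph{Upper bound in (c).} Take $g=8\sqrt2/3$ and $\nu=4$. Then $2<E_+<6$ and $E_-<-2$. The function $E+\kappa_Nz(E)$ increases on both of these intervals, so $M_N$ is bounded below by its value at $\omega=2$. This value is
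\[
\begin{pmatrix}g/2&g\\g&2g\end{pmatrix}\quad(N=1),\qquad
\begin{pmatrix}2g-3-2\sqrt2&g\\g&2g+1\end{pmatrix}\quad(N\ge2).
\]
The first matrix is positive semidefinite. The second has determinant $(55-38\sqrt2)/3>0.4199$ and trace $26\sqrt2/3-2<10.257$, so its smaller eigenvalue exceeds $0.0409$. Since $\tilde g>28.9$, the first inequality in (\ref{rest}) gives $M''\ge\tilde g-4-8/\tilde g>24.6$. As $0.0409\times24.6>1$, we conclude that $M(4)>0$.

\emph{Lower bound in (c).} Take $g=3.7$ and $\nu=\mu+t$ with $0\le t\le x_1$, and first set $\omega=2$ in (\ref{block}). The second diagonal entry of $M_N$ is positive. When the first is nonnegative, their product is at most
\begin{align*}
(1.744-t)(7.4+t+2\sqrt t)&\le12.91+3.488\sqrt t-5.65\,t<13.5&&(N=1),\\
(1.572-t)(8.4+t+\sqrt t)&\le13.21+1.572\sqrt t-6.82\,t<13.5&&(N\ge2).
\end{align*}
Since $g^2=13.69$, we have $\det M_N<0$ for all these $t$. By continuity this persists for $\omega$ near $2$, and (a) gives instability.
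\end{proof}

\subsubsection{\bf\emph{\PT-symmetric oligomers}}

Formula (\ref{eig}) does not decide the sign of $\im\nu_n$ at a site with $\gamma_n=0$, such as the center of a \PT-symmetric trimer. In a chain it can be refined.

\begin{theorem}\label{th:PT}
Fix $N,V,\alpha$ and $k$. As $|T|\to\infty$,
\begin{equation}
\im\nu_n=\sum_{m=1}^N\gamma_mw_{nm}\,(1+o(1)),\qquad
w_{nm}=\begin{cases}(3g_n^2)^{-(m-n)},&m\ge n,\\[2pt]\prod_{j=m}^{n-1}(3g_j^2)^{-1},&m<n,\end{cases}
\label{w}
\end{equation}
where each term has its own $o(1)$.
\end{theorem}

\begin{proof}
Let $LX=\nu_nX$ and $q_m=|a_m|^2-|b_m|^2$. Since $\sigma(L-i\gamma)$ is self-adjoint,
\begin{equation}
\im\nu_n\sum_{m\in\mathbb Z}q_m=\sum_{m\in S}\gamma_mq_m .
\label{bal}
\end{equation}
By the proof of Theorem \ref{th:G}, $X$ is asymptotically an eigenvector of $Z_n$ supported at site $n$. Thus $|q_n|/\|X\|^2\to\sqrt3/2$ and $\sum q_m\sim q_n$.

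By (\ref{rec}), $g_{j+1}=o(g_j)$. For $m>n$, the restriction of $L$ to the sites $\ge m$ therefore has norm $o(|\nu_n|)$. For $1\le m<n$, the restriction of $(\Lambda-\nu_n)^{-1}$ to the sites $\le m$ has norm $o(1)$, and $\nu_n=o(\Omega_m)$. Solving the eigenvalue equation on these half-lines by Neumann series gives
\[
X_m=-\nu_n^{-1}(1+o(1))\,\sigma X_{m-1}\quad(m>n),\qquad
X_m=Z_m^{-1}(1+o(1))\,\sigma X_{m+1}\quad(1\le m<n).
\]
The matrices $\sigma$ and $\Omega_mZ_m^{-1}=Z_m/\Omega_m$ are bounded. They preserve $|a|^2-|b|^2$, because $Z_m^*\sigma Z_m=\sigma Z_m^2=\Omega_m^2\sigma$. Hence $q_m\sim w_{nm}q_n$, and (\ref{bal}) gives (\ref{w}).
\end{proof}

Consider the examples of \cite{DKL}, with $\alpha_n=1$ and $|T|$ large. The wave meets the gain site first when $\gamma>0$, and the lossy site first when $\gamma<0$.

The dimer $V_1=-V_2=i\gamma$ has exactly two unstable eigenvalues in either case. Their growth rate saturates at $|\gamma|$. Their frequency is asymptotic to $\sqrt3|T|^6$ if $\gamma>0$, and to $\sqrt3|T|^2$ if $\gamma<0$.

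For the trimer $V_1=-V_3=i\gamma$, $V_2=0$, we have $g_2\sim|T|^6$ and $g_1\sim|T|^{18}$. Hence
\[
\im\nu_1\to\gamma,\qquad\im\nu_2\sim-\frac{\gamma}{3|T|^{12}},\qquad\im\nu_3\to-\gamma .
\]
There are exactly two unstable eigenvalues if the gain site is met first, and exactly four otherwise.

\subsubsection{\bf\emph{Finite chains}}

Finally, truncate $L$ with Dirichlet conditions as in \cite{DKL}, keeping at least $\ell$ sites in each lead. \emph{Under the hypotheses of Theorem \ref{th:G}, $2N$ eigenvalues of the truncation obey (\ref{eig}), and all the others satisfy}
\begin{equation}
|\im\nu|\le\frac{C}{(\ell+1)\,g_{\min}},
\label{finite}
\end{equation}
\emph{with constants independent of $N$ and $\ell$.}

Indeed, the disc argument and the proof of (\ref{eig}) are unchanged. In the central disc, (\ref{zl}) gives $\|M-W\|\le C+4/((\ell+1)|\im\nu|)$. At a nonreal eigenvalue this must be at least $g_{\min}-v$, which yields (\ref{finite}) for large $g_*$. For strongly nonlinear states, this proves as an upper bound the inverse-length scaling seen numerically in \cite{LC2}.

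\section{Conclusions \& Future Challenges}
\label{sec:C}

We have extended the matching approach of \cite{DKL} to boxes in any dimension and used it to decide the stability of strongly nonlinear scattering states. The key fact is that the surrounding lattice contributes only a bounded term to the matching matrix, even at threshold energies. In the Hamiltonian case, instability is confined to a bounded range of amplitudes. With gain it persists at arbitrarily large amplitude, its growth rate saturates, and the number of unstable modes can depend on the side of incidence.

Several questions remain. For Hamiltonian defects we have proved linear stability only. Their internal modes can couple to the continuum through combination frequencies, so nonlinear stability for all time is a separate problem. Theorem \ref{th:K} does not cover $\alpha|T|^2<3$. For $d\ge2$, the constant $K$ comes from a compactness argument, and it would be useful to know how it depends on the size of the box. Lastly, the unbounded growth at the gain site seen in the simulations of \cite{DKL1} lies beyond the local instability proved here.

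\end{document}
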